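# A short proof of the Lieb–Thirring inequality with nearest-neighbor repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong and Nam proved Lieb–Thirring and Hardy–Lieb–Thirring inequalities for particles with kinetic energy $(-\Delta)^s$ and nearest-neighbor repulsion $\lambda\sum_i\delta_i^{-2s}$. They also showed that the best constants converge to the one-body constants at a power rate as $\lambda\to\infty$. We give one short proof of both theorems, for the full range of $d$ and $s$. It uses one partition of unity, convexity, and the disjointness of the balls $B(x_i,\delta_i/2)$. The proof also gives more. For $s\le1$ the many-body constant *equals* the one-body constant once $\lambda$ exceeds a finite threshold. For $s>1$ the rate improves to $\lambda^{-1/(s-1)}$.

## 1. Introduction

### Setting

Let $d\ge1$, $s>0$ and $q=1+2s/d$. Write $\|\cdot\|$ for the $L^2$ norm, and set

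$$
T_t[u]=\int_{\mathbb R^d}|p|^{2t}|\hat u(p)|^2\,dp,\qquad 
\mathcal E[u]=T_s[u]-\kappa\int_{\mathbb R^d}\frac{|u(x)|^2}{|x|^{2s}}\,dx .
$$

We treat two cases together.

* **Lieb–Thirring case:** $\kappa=0$, and $s>0$ is arbitrary.
* **Hardy case:** $0<s<d/2$, and $\kappa=2^{2s}\Gamma(\frac{d+2s}4)^2/\Gamma(\frac{d-2s}4)^2$ is the sharp Hardy constant.

In both cases $\mathcal E\ge0$. As usual, $\mathcal E$ is the closure of this form on $C_c^\infty(\mathbb R^d)$, and it equals $+\infty$ outside its form domain. The one-body (Hardy–)Gagliardo–Nirenberg constant is

$$
G=\inf\Big\{\frac{\mathcal E[v]}{\int|v|^{2q}}:\ v\in H^s(\mathbb R^d),\ \|v\|=1\Big\}.
$$

For points $x_1,\dots,x_N\in\mathbb R^d$ let $\delta_i=\min_{k\ne i}|x_i-x_k|$, with $\delta_1=\infty$ if $N=1$. The density $\rho_\Psi$ of a normalized $\Psi\in L^2(\mathbb R^{dN})$ is the sum of the $N$ one-particle marginals of $|\Psi|^2$. Let $K(\lambda)$ be the largest constant such that

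$$
E_\lambda[\Psi]:=\Big\langle\Psi,\sum_{i=1}^N\Big((-\Delta_{x_i})^s-\frac{\kappa}{|x_i|^{2s}}+\frac{\lambda}{\delta_i^{2s}}\Big)\Psi\Big\rangle\ \ge\ K(\lambda)\int_{\mathbb R^d}\rho_\Psi^{\,q}
$$

for all $N\ge1$ and all normalized $\Psi$. No symmetry of $\Psi$ is assumed. Throughout, $c$ and $C$ are positive constants depending only on $d$ and $s$, and balls are open.

### Previous results

The inequality of Lieb and Thirring [LT] concerns antisymmetric wave functions. Lundholm, Portmann and Solovej [LPS] showed for $s=1$ that the pair repulsion $\lambda\sum_{i<k}|x_i-x_k|^{-2s}$ can replace antisymmetry. Lundholm, Nam and Portmann [LNP] extended this to all $s$ and to the Hardy case. Kögler and Nam [KN] proved that the corresponding best constants tend to $G$ as $\lambda\to\infty$.

Duong and Nam treated the much weaker nearest-neighbor repulsion. They proved [DN, Theorem 1 and its Hardy analogue] that, for some $\lambda_*,k>0$ depending on $d$ and $s$,

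$$
G\ \ge\ K(\lambda)\ \ge\ \begin{cases}c\lambda,&\lambda\le\lambda_*,\\ G-C\lambda^{-k}>0,&\lambda>\lambda_*.\end{cases}\tag{1}
$$

Their exponents always satisfy $k\le1/(1+2s)$. For $s=1$ they obtain $k=\min\{\frac13,\frac2{3d}\}$ in the Lieb–Thirring case and $k=\frac1{2d}$ in the Hardy case. They leave the sharp exponent open.

Theirs is the only earlier proof of (1) that I know. It refines the method of [LS, KN] and has four parts:

* a density-dependent subdivision of space into cubes, grouped into clusters;
* a smoothing of the cluster boundaries, with uniform Sobolev extension estimates;
* separate local uncertainty principles on cubes and on clusters;
* a multiscale local exclusion principle, based on the Besicovitch covering lemma.

### What is new

The proof below uses none of these four parts, and gives a stronger result.

**Theorem.** *In both cases there is $\lambda_0=\lambda_0(d,s)>0$ such that*

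$$
G\ \ge\ K(\lambda)\ \ge\ \begin{cases}2^{-s}G\,\lambda/\lambda_0,&0<\lambda\le\lambda_0,\\ \theta(\lambda)\,G,&\lambda\ge\lambda_0,\end{cases}
$$

*where*

$$
\theta(\lambda)=\begin{cases}1,&0<s\le1,\\ 1-(\lambda_0/\lambda)^{1/(s-1)},&s>1.\end{cases}
$$

*In particular, $K(\lambda)=G$ for all $\lambda\ge\lambda_0$ when $0<s\le1$.*

This contains (1), with $\lambda_*=\lambda_0$ and $C=G\lambda_0^k$. One may take any $k>0$ if $s\le1$, and $k=1/(s-1)$ if $s>1$. Since $\sum_i\delta_i^{-2s}\le2\sum_{i<k}|x_i-x_k|^{-2s}$, the theorem also holds for the pair repulsion, with $2\lambda_0$ in place of $\lambda_0$.

Equality at finite coupling appears to be new, except when $d=s=1$. In that case finite-energy states vanish on the diagonals, and equality can also be deduced from the sharp fermionic inequality of Read and Schulz [RS].

### The idea and the inputs

We localize each particle at the scale of its own distance to the other particles. The cost is of order $\delta_i^{-2s}$, which the repulsion pays for. Particle $i$ then sees only the ball $B(x_i,\delta_i/2)$. These balls are disjoint, so the one-body inequalities add up without loss.

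Apart from textbook facts, we use only the one-body interpolation inequality

$$
T_t[v]\le C_{d,s,t}\,\mathcal E[v]^{t/s}\,\|v\|^{2(1-t/s)},\qquad 0<t<s,\quad v\in H^s(\mathbb R^d).\tag{2}
$$

For $\kappa=0$ this is Hölder's inequality in Fourier space. In the Hardy case it is Frank's theorem [F, Theorem 1.2], which extends [SSS] and is also used in [DN]. Taking $t=s/q$ and using Sobolev's inequality $\|v\|_{L^{2q}}^2\le CT_{s/q}[v]$ shows that $G>0$. Beyond this, (2) is needed only when $s>1$.

The individual tools have a history. Freezing particles and using nearest-neighbor balls goes back to Fefferman–de la Llave [FL] and Lieb–Yau [LY]. Step 1 below is the familiar duality between Gagliardo–Nirenberg inequalities and lowest-eigenvalue bounds [LT]. Partitions of unity adapted to a Lipschitz length scale are classical; see [H, §1.4] and [SS]. In work on fermionic Hardy inequalities, Visconti [V, Lemma 6] proves a version of (4) below for $\kappa=0$, with a factor $1+\varepsilon$ and a constant whose dependence on $\varepsilon$ is not stated. We need a sharper form and prove it in full.

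## 2. Proof of the theorem

We use the following one-body localization statement, proved in Section 3.

**Proposition.** *There is $\lambda_0=\lambda_0(d,s)>0$ with the following property. Let $r:\mathbb R^d\to\mathbb R$ be $1$-Lipschitz with $\inf r>0$. Then there are a locally finite family of balls $B_j$ and real functions $\chi_j\in C_c^\infty(B_j)$ with $\sum_j\chi_j^2=1$, such that*

$$
B_j\subset B\big(x,r(x)/2\big)\qquad\text{for every }x\in B_j,\tag{3}
$$

*and, for all $u\in C_c^\infty(\mathbb R^d)$ and $\lambda\ge\lambda_0$,*

$$
\theta(\lambda)\sum_j\mathcal E[\chi_ju]\ \le\ \mathcal E[u]+\lambda\int\frac{|u|^2}{r^{2s}}.\tag{4}
$$

Fix $\lambda\ge\lambda_0$, write $\theta=\theta(\lambda)$, and let $0\le f\in L^1\cap L^\infty(\mathbb R^d)$.

**Step 1: linearize.** Let $v\in H^s(\mathbb R^d)$ vanish outside a measurable set $B$. Then

$$
\mathcal E[v]\ \ge\ G\int\Big(qf(x)^{q-1}-(q-1)\int_Bf^q\Big)|v(x)|^2\,dx.\tag{5}
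$$

Indeed, both sides are quadratic in $v$, so we may assume $\|v\|=1$. Then $\mathcal E[v]\ge G\int_B|v|^{2q}$. Now use $|v|^{2q}\ge qf^{q-1}|v|^2-(q-1)f^q$, which holds by convexity of $t\mapsto t^q$.

**Step 2: localize.** Apply (5) with $v=\chi_ju$ and $B=B_j$. By (3), we may replace $\int_{B_j}f^q$ by the larger quantity $\int_{B(x,r(x)/2)}f^q$. Summing over $j$ and using (4) gives

$$
\mathcal E[u]+\lambda\int\frac{|u|^2}{r^{2s}}\ \ge\ \theta G\int\Big(qf(x)^{q-1}-(q-1)\int_{B(x,r(x)/2)}f^q\Big)|u(x)|^2\,dx.\tag{6}
$$

All terms other than $\mathcal E[u]$ are continuous on $L^2$. Hence (6) extends from $C_c^\infty$ to the form domain, and it is trivial for all other $u\in L^2$.

It also holds for every $1$-Lipschitz $r\ge0$. To see this, apply it to $r+\eta$ and let $\eta\downarrow0$, using $(r+\eta)^{-2s}\le r^{-2s}$ on the left and dominated convergence on the right.

**Step 3: add up the particles.** Let $N\ge2$. Fix $i$ and freeze all $x_k$ with $k\ne i$. Apply (6) to the function $x_i\mapsto\Psi(x_1,\dots,x_N)$ with

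$$
r(x)=\min_{k\ne i}|x-x_k|,\qquad\text{so that}\quad r(x_i)=\delta_i .
$$

Integrating over the frozen variables and summing over $i$ gives

$$
E_\lambda[\Psi]\ \ge\ \theta G\left(q\int f^{q-1}\rho_\Psi-(q-1)\int_{\mathbb R^{dN}}|\Psi|^2\sum_{i=1}^N\int_{B(x_i,\delta_i/2)}f^q\right).
$$

The balls $B(x_i,\delta_i/2)$ are pairwise disjoint, because $|x_i-x_k|\ge\max\{\delta_i,\delta_k\}$. So the sum over $i$ is at most $\int_{\mathbb R^d}f^q$. Choosing $f=\min\{\rho_\Psi,n\}$, we obtain

$$
E_\lambda[\Psi]\ \ge\ \theta G\Big(q\int f^{q-1}\rho_\Psi-(q-1)\int f^q\Big)\ \ge\ \theta G\int\min\{\rho_\Psi,n\}^q .
$$

Letting $n\to\infty$ gives $E_\lambda[\Psi]\ge\theta G\int\rho_\Psi^q$.

For $N=1$ the best constant is $G$, by the definition of $G$ and density. Therefore $K(\lambda)\ge\theta(\lambda)G$ for $\lambda\ge\lambda_0$, and $K(\lambda)\le G$ for all $\lambda$.

**Step 4: small coupling.** Since $\mathcal E\ge0$, we have $E_\lambda\ge(\lambda/\lambda_1)E_{\lambda_1}$ whenever $\lambda\le\lambda_1$. If $s\le1$, take $\lambda_1=\lambda_0$. If $s>1$, take $\lambda_1=2^{s-1}\lambda_0$, so that $\theta(\lambda_1)=\frac12$. In both cases $K(\lambda)\ge2^{-s}G\lambda/\lambda_0$ for $\lambda\le\lambda_0$. ∎

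## 3. Proof of the proposition

### 3.1. The partition of unity

Choose a maximal family of pairwise disjoint balls of the form $B(y_j,r_j/20)$, where $r_j=r(y_j)$. Put $B_j=B(y_j,r_j/5)$. Since $r$ is $1$-Lipschitz,

$$
\tfrac45r_j\le r(x)\le\tfrac65r_j\qquad\text{for }x\in B_j.\tag{7}
$$

Thus $\operatorname{diam}B_j\le r(x)/2$ for $x\in B_j$, which gives (3).

If $x\in B_j$, then $B(y_j,r_j/20)$ lies in $B(x,r(x)/2)$ and has radius at least $r(x)/24$. Comparing volumes, each $x$ lies in at most $12^d$ of the $B_j$. Since $\inf r>0$, the same comparison shows that a bounded set meets only finitely many $B_j$.

By maximality, each ball $B(x,r(x)/20)$ meets some $B(y_j,r_j/20)$. For that $j$,

$$
20|x-y_j|<r(x)+r_j\le2r_j+|x-y_j|.
$$

Hence the balls $B(y_j,r_j/9)$ cover $\mathbb R^d$.

Fix $\varphi\in C_c^\infty(B(0,\frac15))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(0,\frac19)$. Set

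$$
\varphi_j(x)=\varphi\Big(\frac{x-y_j}{r_j}\Big),\qquad\chi_j=\varphi_j\Big(\sum_k\varphi_k^2\Big)^{-1/2}.
$$

We regard $\Phi=(\chi_j)_j$ as a vector-valued function, with Euclidean norm $|\cdot|$. We have $1\le\sum_k\varphi_k^2\le12^d$. So (7), the bounded overlap and the chain rule give

$$
|\Phi(x)|=1,\qquad|\partial^\alpha\Phi(x)|\le C_\alpha\, r(x)^{-|\alpha|}\quad\text{for every multi-index }\alpha.\tag{8}
$$

### 3.2. The localization error

Let $u\in C_c^\infty(\mathbb R^d)$ and $u_j=\chi_ju$. Only finitely many $u_j$ are nonzero. We claim that

$$
\sum_jT_s[u_j]-T_s[u]\ \le\ C\sum_j r_j^{-2s}\|u_j\|^2+C\sum_jr_j^{-2}\,T_{s-1}[u_j],\tag{9}
$$

where the last sum is present only if $s>1$.

For $s=1$ this follows from (7), (8) and the IMS identity $\sum_j|\nabla u_j|^2=|\nabla u|^2+|\nabla\Phi|^2|u|^2$.

Now let $s\ne1$. Fix the smallest integer $M>s+1$, and write $D_hv(x)=v(x+h)-v(x)$. By scaling and rotation invariance, $\int|e^{ip\cdot h}-1|^{2M}|h|^{-d-2s}\,dh$ is a finite positive multiple of $|p|^{2s}$. Plancherel's theorem therefore gives the standard formula

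$$
T_s[v]=c\iint|D_h^Mv(x)|^2\,\frac{dx\,dh}{|h|^{d+2s}}.\tag{10}
$$

**An IMS identity for differences.** Put $U=\Phi u=(u_j)_j$ and define the matrix

$$
A(y,z)=-\tfrac12|\Phi(y)-\Phi(z)|^2\ \Phi(y)\Phi(z)^{\mathsf T}.
$$

Since $|\Phi|=1$, we have $u=\Phi^{\mathsf T}U$ and $\Phi(y)\cdot\Phi(z)-1=-\frac12|\Phi(y)-\Phi(z)|^2$. Hence

$$
\langle U(y),U(z)\rangle-\overline{u(y)}u(z)=\langle U(y),A(y,z)U(z)\rangle .
$$

Apply $D_h^M$ in $y$ and in $z$, and then set $y=z=x$. The discrete Leibniz rule

$$
D_h^M(vw)(x)=\sum_{k=0}^M\binom Mk(D_h^kv)(x)\,(D_h^{M-k}w)(x+kh)
$$

gives

$$
|D_h^MU(x)|^2-|D_h^Mu(x)|^2=\sum_{k,l=0}^M\binom Mk\binom Ml\langle U_k,A_{kl}U_l\rangle,\tag{11}
$$

where $U_k=(D_h^{M-k}U)(x+kh)$ and $A_{kl}=(D_{h,y}^kD_{h,z}^lA)(x,x)$.

**Bounding the coefficients.** Let $\tau=\min\{1,|h|/r(x)\}$. Then, in operator norm,

$$
|A_{kl}|\le C\tau^{\max\{2,\,k+l\}}.\tag{12}
$$

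If $|h|\ge r(x)/(2M)$, this holds because $|A|\le2$. Otherwise $r\ge r(x)/2$ on the segment from $x$ to $x+Mh$. For $y,z$ on this segment, (8) gives two bounds. First, $|A(y,z)|\le C\tau^2$, so $|A_{kl}|\le C\tau^2$. Second, the derivatives of $A$ of order $k+l$ are at most $Cr(x)^{-k-l}$, so $|A_{kl}|\le C\tau^{k+l}$. This proves (12).

Put $e_k=\max\{1,k-1\}$, and note that $e_k+e_l\le\max\{2,k+l\}$. By (12) and Cauchy–Schwarz, the right side of (11) is at most

$$
C\sum_{k=0}^M\tau^{2e_k}|U_k|^2=C\sum_j\sum_{k=0}^M\tau^{2e_k}\big|(D_h^{M-k}u_j)(x+kh)\big|^2.\tag{13}
$$

If a term with index $j$ is nonzero, then $B_j$ meets the segment from $x$ to $x+Mh$. By (7), this implies $\frac45r_j\le r(x)+M|h|$. Since $\tau=|h|/\max\{r(x),|h|\}$, it follows that

$$
\tau\le C\tau_j,\qquad\text{where }\tau_j=\min\{1,|h|/r_j\}.
$$

So in (13) we may replace $\tau$ by $\tau_j$, which does not depend on $x$.

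**Integrating.** Let $\omega_j=\min\{1,(|p|+r_j^{-1})|h|\}$. Then $\tau_j\le\omega_j\le1$ and $|e^{ip\cdot h}-1|\le2\omega_j$. Since $e_k\ge1$ and $e_k\ge k-1$,

$$
\tau_j^{2e_k}\,|e^{ip\cdot h}-1|^{2(M-k)}\le C\tau_j^2\,\omega_j^{2M-4}\qquad(0\le k\le M).
$$

Integrate (13) in $x$ by Plancherel's theorem, and then in $h$ as in (10). This yields

$$
\sum_jT_s[u_j]-T_s[u]\le C\sum_j\int m_j(p)\,|\hat u_j(p)|^2\,dp,\qquad m_j(p)=\int\frac{\tau_j^2\,\omega_j^{2M-4}}{|h|^{d+2s}}\,dh .
$$

If $s<1$, use $\omega_j\le1$ and scaling to get $m_j\le Cr_j^{-2s}$. If $s>1$, use $\tau_j\le|h|/r_j$ and scaling to get

$$
m_j(p)\le r_j^{-2}\int\frac{\omega_j^{2M-4}}{|h|^{d+2s-2}}\,dh=Cr_j^{-2}\big(|p|+r_j^{-1}\big)^{2s-2}\le C\big(r_j^{-2s}+r_j^{-2}|p|^{2s-2}\big).
$$

The integral converges because $0<2s-2<2M-4$. This proves (9).

### 3.3. Conclusion

Since $\sum_j|u_j|^2=|u|^2$, the Hardy terms cancel, and the left side of (9) equals $\sum_j\mathcal E[u_j]-\mathcal E[u]$. By (7),

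$$
\sum_jr_j^{-2s}\|u_j\|^2\le C\int\frac{|u|^2}{r^{2s}} .
$$

This proves (4) for $s\le1$.

For $s>1$ and $0<\varepsilon\le1$, use (2) with $t=s-1$ and then Young's inequality:

$$
Cr_j^{-2}T_{s-1}[u_j]\le C'\,\mathcal E[u_j]^{1-1/s}\big(r_j^{-2s}\|u_j\|^2\big)^{1/s}\le\varepsilon\,\mathcal E[u_j]+C''\varepsilon^{1-s}r_j^{-2s}\|u_j\|^2 .
$$

Hence, for some $\lambda_0=\lambda_0(d,s)$,

$$
(1-\varepsilon)\sum_j\mathcal E[u_j]\le\mathcal E[u]+\lambda_0\,\varepsilon^{1-s}\int\frac{|u|^2}{r^{2s}}.
$$

Taking $\varepsilon=(\lambda_0/\lambda)^{1/(s-1)}$ gives (4). This completes the proofs of the proposition and the theorem. ∎

## 4. Remark: an explicit threshold for the Laplacian

For $s=1$, all of Section 3 can be replaced by one computation. Let $\mu_d$ be the lowest Dirichlet eigenvalue of the unit ball, and let $\phi$ be its positive normalized radial eigenfunction, extended by zero. Put $a=r/5$ and

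$$
\chi_y(x)=a(x)^{-d/2}\phi(z),\qquad z=\frac{x-y}{a(x)},\qquad y\in\mathbb R^d .
$$

Then $\int\chi_y(x)^2\,dy=1$, and $\chi_y$ vanishes outside the set $B_y=\{x:5|x-y|<r(x)\}$. For $x,x'\in B_y$ we have $5|x-x'|<2r(x)+|x-x'|$, so these sets satisfy (3). Almost everywhere,

$$
\nabla\chi_y=a^{-d/2-1}\Big(\nabla\phi(z)-\big(z\cdot\nabla\phi(z)+\tfrac d2\phi(z)\big)\nabla a\Big).
$$

The cross term in $|\nabla\chi_y|^2$ is odd in $z$. Also $|\nabla a|\le\frac15$, and integration by parts gives $\|z\cdot\nabla\phi+\frac d2\phi\|^2=\|z\cdot\nabla\phi\|^2-\frac{d^2}4\le\mu_d$. Hence $\int|\nabla\chi_y(x)|^2\,dy\le26\mu_d\,r(x)^{-2}$, and the IMS identity gives

$$
\int\mathcal E[\chi_yu]\,dy\le\mathcal E[u]+26\mu_d\int\frac{|u|^2}{r^2}.
$$

Section 2 now applies with $\int dy$ in place of $\sum_j$. Thus, for $s=1$ and in both cases, $K(\lambda)=G$ whenever $\lambda\ge26\mu_d$. In three dimensions this reads $\lambda\ge26\pi^2$.

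We have not optimized this threshold. For $s>1$, we do not decide whether $K(\lambda)=G$ at some finite $\lambda$.
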